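\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\title{On the anti-plurigenera of threefolds with nef anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand\OO{{\mathcal{O}}}
\newcommand\PP{{\mathbb{P}}}
\newcommand\QQ{{\mathbb{Q}}}
\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\CC{{\mathbb{C}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\begin{abstract}
Let $X$ be a complex projective $3$-fold with canonical singularities such that $-K_X$ is nef and not numerically trivial. We prove that one of $|-8K_X|$, $|-10K_X|$, $|-12K_X|$ is non-empty, and that none of the three can be omitted. In particular $120$ is the least $m>0$ such that $|-mK_X|\neq\emptyset$ for every such $X$.
\end{abstract}
\maketitle

\section{Introduction and earlier results}

The non-vanishing problem for a projective variety $X$ with $-K_X$ nef asks whether some anti-plurigenus $P_{-m}(X)=h^0(X,-mK_X)$, $m>0$, is non-zero. Its effective form asks for a bound on $m$. For a smooth rational surface, Riemann-Roch gives $m=1$.

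For $3$-folds with canonical singularities, the effective problem has been solved at the two extremes. If $K_X\equiv 0$, the order of $K_X$ is bounded by work of Kawamata \cite{Ka} and Morrison \cite{Mo}. If $-K_X$ is nef and big, J. A. Chen and M. Chen \cite{CC} proved that $P_{-6}>0$.

Less is known in between. Smooth $3$-folds were studied by Bauer and Peternell \cite{BP}. Lazi\'c, Matsumura, Peternell, Tsakanikas and Xie \cite{LMPTX} showed that $-K_X$ is always numerically equivalent to an effective divisor, with no bound on the denominators. Iwai, Jiang and Liu \cite{IJL} listed the possible local indices in the rationally connected case and described the other cases. Boundedness of complements \cite{FMX} applies only if there is a log canonical Calabi-Yau pair $(X,\Delta)$, and there need not be one. As far as we know, no bound on $m$ valid for all $X$ was available. We find the optimal one.

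\begin{thm}\label{T1}
Let $X$ be a projective $3$-fold with canonical singularities such that $-K_X$ is nef and $K_X\not\equiv 0$. Then
$$P_{-8}(X)+P_{-10}(X)+P_{-12}(X)>0.$$
If moreover $X$ is terminal and $K_X\cdot c_2(X)\neq 0$, then $P_{-m}(X)>0$ for some $1\le m\le 6$.
\end{thm}

\begin{thm}\label{T2}
For each $d\in\{8,10,12\}$ there is a terminal projective $3$-fold $X$ with $-K_X$ nef and $K_X\not\equiv0$, such that for $m>0$ we have $P_{-m}(X)>0$ if and only if $d$ divides $m$.
\end{thm}

So the first non-zero anti-plurigenus has degree at most $12$, and $12$ is attained. Also, $P_{-m}(X)>0$ holds for all $X$ as in Theorem \ref{T1} exactly when $120$ divides $m$.

The bound $6$ is attained as well. Let the icosahedral group act faithfully on $\PP^1$ and symplectically on a K3 surface $Y$. The quotient of $\PP^1\times Y$ is terminal with $-K\cdot c_2=4/5$ (see \cite{IJL}). Its first anti-pluricanonical section is the invariant binary form of degree $12$, which is a section of $-6K$.

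Three questions remain open here:
\begin{enumerate}
\item Can the first non-zero anti-plurigenus have degree $7$, $9$ or $11$?
\item What is the optimal bound when $-K_X$ is big?
\item Is there a bound in each higher dimension?
\end{enumerate}

As in \cite{CC}, we use Reid's baskets to find a small $m$ with $\chi(-mK_X)>0$. The difficulty is that $H^2(-mK_X)$ need not vanish when $-K_X$ has numerical dimension one, and most of the proof is about controlling this group.

Several classical ideas enter. Lemma \ref{section} is Ramanujam's connectedness argument. Lemma \ref{vanish} uses the Albanese argument for disjoint divisors, as in Totaro \cite{To}. Lemma \ref{c2} uses a lifting argument from Ueda theory, as in Neeman \cite{Ne}. The examples are built from an analogue of Serre's ruled surface. We give proofs of all of these in the form that we need. The only computer calculation that we invoke directly is the published table in \cite[Theorem 4.1]{IJL}.

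\section{Some lemmas}

We work over $\CC$. In this section $X$ is a $\QQ$-factorial terminal projective $3$-fold, $B=-K_X$ is nef and $B\not\equiv0$. We let $r$ be the Cartier index of $K_X$, and we write $c_1c_2=B\cdot c_2(X)$ and $\chi_m=\chi(mB)$. For a Weil divisor $M$ the sheaf $\OO_X(M)$ is Cohen-Macaulay \cite[5.25]{KM}, so Serre duality holds for it.

\subsection*{Riemann-Roch}
Near each point $P$, a Weil divisor $M$ is linearly equivalent to a multiple of $K_X$. In particular $rM$ is Cartier. Reid's formula \cite{YPG} is
$$\chi(M)=\chi(\OO_X)+\tfrac1{12}M(M+B)(2M+B)+\tfrac1{12}M\cdot c_2(X)+\sum_Pc_P(M).$$
The term $c_P(M)$ depends only on the local class of $M$ and is zero if $M$ is Cartier at $P$. Let $(b,s)$ run over the basket of $P$, where $s$ is the index, and put $\delta_P=\sum(s-\frac1s)$. Then
\begin{equation}\label{local}
c_P(K_X)=-\frac{\delta_P}{12},\qquad c_P(B)=\frac{\delta_P}{12}-\sum\frac{b(s-b)}{2s},
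\end{equation}
and $24\chi(\OO_X)=c_1c_2+\sum_P\delta_P$. If $\chi(\OO_X)=1$ and $B^3=0$, the formula gives
\begin{equation}\label{diff}
\chi_m-\chi_{m-1}=2-S_m,\qquad S_m=\sum\frac{\overline{mb}\,(s-\overline{mb})}{2s}.
\end{equation}
Here the sum is over the whole basket and the bar denotes the residue modulo $s$. We write the collection of indices of a basket with multiplicities as exponents.

\begin{lem}\label{num}
Assume that $\chi(\OO_X)=1$ and $B^3=0$. Then $c_1c_2\in\{0,\frac25\}$ or $c_1c_2\geq1$, and the following hold.
\begin{enumerate}
\item If $c_1c_2>0$, then either $\chi_m>0$ for some $1\le m\le4$, or $\chi_6=1$ and $\chi_7=0$.
\item If $c_1c_2=0$, the collection of indices is one of
\begin{gather*}
\{2^{16}\},\quad\{3^9\},\quad\{2^6,4^4\},\quad\{5^5\},\quad\{2^5,3^4,6\},\\
\{2^3,4,8^2\},\quad\{2^3,5^2,10\},\quad\{2^2,3^2,4,12\}.
\end{gather*}
In particular $r$ divides $8$, $10$ or $12$. Every Cartier divisor $M$ numerically proportional to $B$ has $\chi(M)=1$.
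\end{enumerate}
\end{lem}

\begin{proof}
If the basket is empty, then $c_1c_2=24$ and $\chi_1=3$. Otherwise the indices form one of the $40$ collections in \cite[Theorem 4.1(2), Table 2]{IJL}. The values of $c_1c_2$ and the list in (2) are read off from that table. The last assertion of (2) follows from Reid's formula.

We prove (1). A point of index $2,3,4,5,6,7,8,10$ contributes to $S_1$ at most $\frac14,\frac13,\frac38,\frac35,\frac5{12},\frac67,\frac{15}{16},\frac{21}{20}$ respectively. This gives $S_1<3$, hence $\chi_1>0$, for all rows of the table with $c_1c_2>0$ except the eight below. In two of them there is a pair of points of index $5$. This pair must be $(1,5),(2,5)$, because $S_1$ is an integer. Now \eqref{diff} gives
$$\begin{array}{l|l|l}
\text{indices}&S_1,S_2,\dots&\\ \hline
\{2^{12}\}&3,0&\chi_2=2\\
\{2^8,3^3\},\ \{2^8,5^2\},\ \{2^9,4^2\},\ \{2^9,3,6\}&3,1&\chi_2=1\\
\{2^4,3^6\}&3,2,1&\chi_3=1\\
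\{2^5,3^3,4^2\}&3,2,2,1&\chi_4=1\\
\{2^4,3^3,5^2\}&3,2,2,2,2,1,3&\chi_6=1,\ \chi_7=0
\end{array}$$
and (1) follows.
\end{proof}

\begin{lem}\label{split}
Assume that $\chi(\OO_X)=1$, $B^3=c_1c_2=0$ and $r\geq3$. Let $M$ be a Weil divisor which is numerically proportional to $B$ and is not Cartier. Suppose that at each point either $M$ or $M-B$ is Cartier. Then $M-B$ is Cartier and $\chi(-M)=-1$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the set of points where $M$ is not Cartier, and let $\delta=\sum_{P\in\Sigma}\delta_P$. Then $0<\delta\le24$, and $\chi(-M)=1-\delta/12$ by \eqref{local}. So $\delta$ is $12$ or $24$. If $\delta=24$, then $\Sigma$ contains all non-Gorenstein points and we are done.

Suppose that $\delta=12$. Then the basket splits into two parts, each with $\sum(s-\frac1s)=12$. This is impossible for $\{3^9\}$ and $\{5^5\}$. For $r=6,8,10,12$, remove a point of index $r$ from a part that contains one. What is left has sum $\frac{37}6,\frac{33}8,\frac{21}{10},\frac1{12}$ respectively, and none of these is a sum of the available terms. For $r=4$ both parts must be $\{2^3,4^2\}$. Then \eqref{local} gives $\chi(M)=2-\frac32$, which is absurd.
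\end{proof}

\subsection*{Anticanonical divisors which do not move}
For the next three lemmas we assume that
\begin{equation}\tag{$*$}
X\text{ is rationally connected},\qquad\nu(B)=1,\qquad\kappa(B)=0.
\end{equation}
Then $H^i(\OO_X)=0$ for $i>0$. A numerically trivial Cartier divisor is linearly trivial, because a resolution of $X$ is simply connected.

There is a unique effective $\QQ$-divisor numerically equivalent to $B$. Let $D$ be its positive multiple whose coefficients are coprime integers. Let $\Lambda$ be the group of Weil divisor classes $N$ which are numerically proportional to $D$, and define $\deg N$ by $N\equiv(\deg N)D$. Every effective divisor with class in $\Lambda$ is an integer multiple of $D$, and $\Lambda/\ZZ D$ is a torsion group.

Fix an ample divisor $H$, and let $E$ be a divisor supported on $D$. Then $E\cdot B\cdot H=0$. By the Hodge index theorem $E^2\cdot H\le0$, with equality only if $E$ is numerically proportional to $D$. Since $\kappa(D)=0$, equality forces $E$ to be a multiple of $D$.

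\begin{lem}\label{section}
Assume $(*)$. Let $N\in\Lambda$, let $G\geq0$ be supported on $D$, and let $u$ be a non-zero global section of $\OO_X(G-N)/\OO_X(-N)$. Then there is an integer $b\geq1$ such that $bD\le G$, the divisor $bD-N$ is Cartier along $D$, and $u$ generates $\OO_{bD}(bD-N)$.

In particular $h^0(\OO_X(-aD)/\OO_X(-(a+1)D))\le1$ for every integer $a$, with equality only if $aD$ is Cartier.
\end{lem}

\begin{proof}
Let $G'\le G$ be the smallest effective divisor such that $u$ lies in $\OO_X(G'-N)/\OO_X(-N)$. Then $G'\neq0$. The singularities of $X$ are isolated. Away from them, $u$ is a section of the line bundle $\OO_{G'}(G'-N)$ which does not vanish identically on any component $E$ of $G'$. Hence $G'\cdot E\cdot H\geq0$ for each such $E$, with equality only if $u$ has no zeros on $E\cap X_{\rm reg}$. So $G'^2\cdot H\geq0$. It follows that $G'=bD$ and that $u$ has no zeros on $D\cap X_{\rm reg}$.

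Near a singular point $P\in D$, lift $u$ to a section of $\OO_X(bD-N)$. Its zero divisor meets $D$ at most in $P$. As $D$ is $\QQ$-Cartier, this zero divisor cannot contain $P$. So the lift generates $\OO_X(bD-N)$ at $P$.

For the last assertion take $G=D$ and $N=(a+1)D$. A space of sections whose non-zero elements vanish nowhere has dimension at most one.
\end{proof}

\begin{lem}\label{vanish}
Assume $(*)$. If $N\in\Lambda$, $0<\deg N\le1$ and $2N\notin\ZZ D$, then $H^1(X,-N)=0$.
\end{lem}

\begin{proof}
Put $\theta=\deg N$ and $G=\lceil\theta D\rceil-D_{\rm red}$. Then $G\geq0$ and $G\not\geq D$. By Lemma \ref{section}, $H^1(-N)$ injects into $H^1(G-N)$.

Let $\ell\geq3$ be the order of $N$ in $\Lambda/\ZZ D$, and write ${\rm div}(\varphi)=\ell\theta D-\ell N$. Let $\pi\colon Z\to X$ be the normalization of $X$ in the field obtained by adjoining $z=\varphi^{1/\ell}$. By the minimality of $\ell$, this is a cyclic cover of degree $\ell$. Let $I$ be the ideal sheaf of $D_Z=(\pi^{-1}D)_{\rm red}$. For $h\in\CC(X)$, the function $hz$ is a local section of $I$ if and only if ${\rm div}(h)+G-N\geq0$. So $H^1(G-N)$ is the eigenspace of a faithful character of the Galois group in $H^1(Z,I)$. It suffices to prove that
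\begin{itemize}
\item[(a)] $H^1(\OO_Z)\to H^1(\OO_{D_Z})$ is injective, and
\item[(b)] $D_Z$ has at most two connected components.
\end{itemize}
Indeed, then $H^1(Z,I)=H^0(\OO_{D_Z})/\CC$, and the Galois group acts on it through a group of order at most $2$.

Let $Y\to Z$ be a resolution, and let $E_1,E_2,\dots$ be the connected components of the pull-back of $rD$ to $Y$. Each $E_i$ is nef with $\kappa(E_i)=0$. We claim that $\Pic^0(Y)\to\Pic((E_i)_{\rm red})$ has finite kernel. If not, there is a non-constant map from $Y$ to an abelian variety which contracts $E_i$ to a point. Let $A$ be the pull-back of an ample divisor. Then $A$ and $E_i$ are nef and $A\cdot E_i\equiv0$. By the Hodge index theorem they are numerically proportional and $A^2\equiv0$. So the image of $Y$ is a curve, and $E_i$ is a rational multiple of a fibre of the Stein factorization. This contradicts $\kappa(E_i)=0$.

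Passing to Lie algebras, $H^1(\OO_Y)$ injects into $H^1(\OO_{(E_i)_{\rm red}})$. Since $H^1(\OO_Z)\subset H^1(\OO_Y)$, we get (a).

Suppose that there are three components. By the Hodge index theorem $a_1E_1-a_2E_2\in\Pic^0(Y)$ for some $a_1,a_2>0$. This class is trivial on $E_3$, so it is torsion. Then $\kappa(E_1)>0$, a contradiction. This proves (b).
\end{proof}

\begin{lem}\label{c2}
Assume $(*)$. Then $c_1c_2=0$.
\end{lem}

\begin{proof}
We first show that $h^1(-kD)=h^0(\OO_{kD})-1$ is bounded for $k>0$. Filter $H^0(\OO_{kD})$ by the spaces $V_a=H^0(\OO_X(-aD)/\OO_X(-kD))$. By Lemma \ref{section}, $\dim V_a/V_{a+1}\le1$. If $V_a\neq V_{a+1}$, then $aD$ is Cartier and $\OO_{(k-a)D}(aD)$ is trivial.

Suppose that $h^0(\OO_{kD})$ is unbounded. Then we may fix $a_0>0$ with $a_0D$ Cartier and $\OO_D(a_0D)$ trivial. We may also find $k$ and $a>0$ with $V_a\neq V_{a+1}$ and $k-a\geq a_0$. So $\OO_{a_0D}(a_0D)$ is a torsion element of the kernel of $\Pic(a_0D)\to\Pic(D)$. As $H^0(\OO_D)=\CC$, the logarithm identifies this kernel with a complex vector space. Hence $\OO_{a_0D}(a_0D)$ is trivial. Since $H^1(\OO_X)=0$, we get $h^0(a_0D)\geq2$, a contradiction.

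We also have $h^3(-kD)=h^0(K_X+kD)\le1$. So $\chi(-krD)=1-\frac{kr}{12}D\cdot c_2(X)$ is bounded from below, and $c_1c_2\le0$. By Lemma \ref{num}, $c_1c_2=0$.
\end{proof}

\subsection*{Curves and surfaces}

\begin{lem}\label{line}
Let $\Theta$ be a $\QQ$-divisor of positive degree on $\PP^1$. Let $a_p$ be the denominator of its coefficient at $p$, and assume that $\sum(1-\frac1{a_p})<2$. Then at most three coefficients are non-integral. If exactly three are, then $h^0(\lfloor j\Theta\rfloor)>0$ for some $j\in\{2,3,6\}$. One can take $j\le3$ unless $\deg\Theta$ is $\frac1{12}$ or $\frac1{30}$.
\end{lem}

\begin{proof}
The first assertion is clear. If $j\Theta$ has at most one non-integral coefficient, then $\deg\lfloor j\Theta\rfloor\geq0$. The possible triples of denominators are $(2,2,a)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. For these we may take $j=2,3,6,6$ respectively.

For $(2,3,4)$ with $\deg\Theta>\frac1{12}$ we have $\deg\lfloor2\Theta\rfloor>\frac16-\frac23-\frac12=-1$. For $(2,3,5)$ the integer $30\deg\Theta$ is prime to $30$. If it is not $1$, then $\deg\lfloor3\Theta\rfloor\geq\frac7{10}-\frac12-\frac45>-1$.
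\end{proof}

\begin{lem}\label{surface}
Let $F$ be a smooth rational surface with $-K_F$ nef. Let $G$ be a commutative group of automorphisms of $F$ preserving an ample class. Then $H^0(F,-12K_F)^G\neq0$.
\end{lem}

\begin{proof}
The closure of $G$ is a commutative linear algebraic group, so it is the product of a diagonalizable group and a unipotent group. The unipotent factor has a fixed vector in every non-zero representation. The diagonalizable factor has the same invariants in $H^0(-12K_F)$ as a suitable finite subgroup. So we may assume that $G$ is finite.

By Riemann-Roch $V=H^0(-K_F)\neq0$. Choose an eigenvector with character $\psi$ and zero divisor $C$. Then $H^1(\OO_C)\cong H^2(\OO_F(-C))$ has dimension one, and $G$ acts on it by $\psi^{\pm1}$. If $\Pic^0(C)$ is an elliptic curve or $\mathbb G_m$, then $\psi^{12}=1$ and we are done. So assume that $\Pic^0(C)=\mathbb G_a$. Then $C$ is not a nodal curve, so its log canonical threshold $c$ is less than $1$.

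Suppose that $K_F^2>0$. We use a theorem of Shokurov \cite[Proposition 5.3.1]{Pr}: a projective surface pair which is log canonical but not klt, with nef and big anti-log canonical divisor, has an $m$-complement for some $m\in\{1,2,3,4,6\}$. Apply it to the quotient of $(F,cC)$ by $G$. The branch divisor of $F\to F/G$ has coefficients $1-\frac1a$, and $\lfloor(m+1)(1-\frac1a)\rfloor\geq m(1-\frac1a)$. So the complement dominates the branch divisor, and it pulls back to an invariant section of $-mK_F$.

Suppose that $K_F^2=0$. Then $\OO_C(C)$ is a $G$-fixed point of $\Pic^0(C)$. If it is non-trivial, then $\psi=1$. If it is trivial, then $\dim V=2$, and $V$ defines a relatively minimal elliptic fibration $f\colon F\to\PP^1$ with $f_*\omega_{F/\PP^1}=\OO(1)\otimes(\det V)^{-1}$. The discriminant is a non-zero invariant vector in $\Sym^{12}V\otimes(\det V)^{-12}\cong(\Sym^{12}V)^*$. Hence $H^0(-12K_F)=\Sym^{12}V$ contains one too.
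\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{T1}]
A crepant $\QQ$-factorial terminalization has the same anti-plurigenera as $X$, and the same $c_1c_2$ if $X$ is terminal. So we may assume that $X$ is as in Section 2. We must find $m$ dividing $8$, $10$ or $12$ with $P_{-m}>0$, and we need $m\le6$ when $c_1c_2\neq0$.

\medskip
{\bf Step 1.} \emph{$X$ is not rationally connected.}

By \cite[Theorems 2.2, 5.1 and 6.2]{IJL}, which rest on structure theorems of Cao-H\"oring and Matsumura-Wang, one of the following holds. In cases (b), (c) and (d) we have $c_1c_2=0$.
\begin{itemize}
\item[(a)] $X=(\PP^1\times Y)/G$ with $Y$ a K3 surface. The finite group $G$ acts diagonally, freely in codimension $2$, and trivially on $H^0(2K_Y)$.
\item[(b)] $X$ is a locally constant fibration over an elliptic curve, with fibre a smooth rational surface $F$.
\item[(c)] $X$ is a locally constant $\PP^1$-bundle over an abelian or bielliptic surface.
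\item[(d)] $X=X'/G$, where $f\colon X'\to A$ is a $\PP^1$-bundle over an abelian surface. The finite group $G$ acts freely in codimension $2$ on $X'$, and faithfully and freely in codimension $1$ on $A$. The quotient $A/G$ is a K3 or Enriques surface with Du Val singularities, and $\chi(\OO_X)$ is $2$ or $1$ accordingly.
\end{itemize}

In case (a) we have $P_{-6}>0$, since every finite subgroup of ${\rm PGL}_2$ fixes a non-zero section of $-6K_{\PP^1}$. In case (b), Lemma \ref{surface} applied to the monodromy group gives $P_{-12}>0$.

Consider case (c). Every commutative subgroup of ${\rm PGL}_2$ fixes $\partial_z^{\,2}$ or $(z\partial_z)^2$ for a suitable coordinate $z$. So $P_{-2}>0$ if the base is abelian. A bielliptic surface has a cyclic \'etale cover by an abelian surface, of degree $k\in\{2,3,4,6\}$. The $k$-th power of an eigensection gives $P_{-2k}>0$.

In case (d), the stabilizer of a point of $X'$ is cyclic and acts symplectically on $A$ with a fixed point. So all local indices lie in $\{2,3,4,6\}$, and $r$ divides $12$. By Riemann-Roch $\chi_r=\chi(\OO_X)>0$, so $H^0(X,rB)$ or $H^2(X,rB)$ is non-zero. The bundle $\mathcal V=f_*\OO(-rK_{X'/A})$ is equivariantly self-dual. Hence $H^2(X',-rK_{X'})$ is dual to $H^0(A,\mathcal V\otimes\omega_A^{r+1})$. In both cases $-rK_{X'}$ has a non-zero section on which $G$ acts by a power of its character on $H^0(K_A)$. If $A/G$ is a K3 surface, this character is trivial and $P_{-r}>0$. Otherwise it has order $2$ and $P_{-2r}>0$. In that case $r\in\{2,3,4,6\}$ by Lemma \ref{num}(2).

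\medskip
From now on $X$ is rationally connected, so $\chi(\OO_X)=1$.

\medskip
{\bf Step 2.} \emph{$\nu(B)\geq2$.}

If $B$ is big, then $P_{-6}>0$ by \cite[Theorem 1.1]{CC}. Let $\nu(B)=2$, and let $H\subset X_{\rm reg}$ be a smooth ample surface. For $j>0$, Kawamata-Viehweg vanishing gives $H^1(X,-jB-H)=0$ and $H^1(H,-jB|_H)=0$. So $h^2(mB)=h^1(-(m+1)B)=0$ and $P_{-m}\geq\chi_m$. We conclude by Lemma \ref{num}.

\medskip
We may now assume that $\nu(B)=1$. By \cite[Theorem A]{LMPTX}, $B$ is numerically equivalent to an effective divisor. As $H^1(\OO_X)=0$, it follows that $\kappa(B)$ is $0$ or $1$.

\medskip
{\bf Step 3.} \emph{$\kappa(B)=0$.}

Here $(*)$ holds, and $c_1c_2=0$ by Lemma \ref{c2}. Let $n$ be the order of $B$ in $\Lambda/\ZZ D$, so that $P_{-n}>0$. By Lemma \ref{num}(2), it suffices to show that $n\le2$ or $n\mid r$. Suppose that neither holds.

There is $s\in\{r,2r\}$ such that $n$ divides neither $s$ nor $2(s+1)$. Indeed, if $s=r$ fails, then $n\mid2(r+1)$, and $s=2r$ works because $n\nmid2$. Let $e$ be the Cartier index of $D$. Choose an integer $k$ such that
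$$N=(s+1)B+keD\quad\text{satisfies}\quad0<\deg N\le e.$$
Note that $2N\notin\ZZ D$. The divisor $N-B$ is Cartier, so $\chi(N-B)=1$. It has no sections, because $n\nmid s$. Therefore
$$h^1(-N)=h^2(N-B)>0.$$
Put $c=\lceil\deg N\rceil-1$. By Lemma \ref{vanish} we have $H^1(cD-N)=0$. So $\OO_X(cD-N)/\OO_X(-N)$ has a non-zero section. By Lemma \ref{section}, there is $b$ with $1\le b\le c<e$ such that $bD-N$ is Cartier along $D$ and trivial on $bD$. In particular $bD-B$ is Cartier along $D$. The divisor $bD$ is Cartier away from $D$, but it is not Cartier.

Suppose that $r\geq3$. Lemma \ref{split} gives $\chi(-bD)=-1$. On the other hand $h^3(-bD)=h^0(bD-B)=0$, because $n>1$. No $aD$ with $0<a<b$ is Cartier, so Lemma \ref{section} gives $h^0(\OO_{bD})=1$, that is, $h^1(-bD)=0$. Hence $\chi(-bD)\geq0$, a contradiction.

Suppose that $r=2$. Then $e=2$, $b=c=1$ and $1<\deg N\le2$. The line bundle $\OO_D(N-D)$ is trivial, whereas $h^0(N-D)=0$. So $H^1(N-2D)\neq0$. By Lemma \ref{vanish} applied to $2D-N$, this forces $\deg N=2$. Then $2(N-2D)$ is Cartier and numerically trivial, hence trivial. This contradicts $2N\notin\ZZ D$.

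\medskip
{\bf Step 4.} \emph{$\kappa(B)=1$: the fibration.}

Let $|M|$ be the moving part of a large multiple of $B$, and let $H$ be ample. Then $M\cdot B\cdot H=0$ and $M^2\cdot H\geq0$. By the Hodge index theorem, $M$ is numerically proportional to $B$ and $M^2\cdot H=0$. Two general members of $|M|$ are therefore disjoint, and $B$ is semiample. Let $f\colon X\to\PP^1$ be the associated fibration. Its general fibre $F$ is smooth, and $K_F$ is torsion of order $k\in\{1,2,3,4,6\}$.

We may write $kB\sim f^*\Theta$, where $\Theta$ is a $\QQ$-divisor of positive degree and $f^*\Theta$ is integral. Then $f_*\OO_X(jkB)=\OO(\lfloor j\Theta\rfloor)$ for all integers $j$, and $f_*\OO_X(mB)=0$ if $k\nmid m$. Let $a_p$ be the denominator of the coefficient of $\Theta$ at $p$. Then $f^*p=a_pF_p$ for an integral divisor $F_p$.

The canonical bundle formula \cite{FM} writes $K_X$ as the pull-back of the sum of $K_{\PP^1}$, the discriminant divisor and a nef divisor. The coefficient of the discriminant at $p$ is $1-{\rm lct}(X,f^*p)\geq1-\frac1{a_p}$. So $\sum(1-\frac1{a_p})<2$, and Lemma \ref{line} applies. Let $t\le3$ be the number of non-integral coefficients of $\Theta$.

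We use Koll\'ar's theorem in the following form \cite[Theorem 10.19]{Ko}. If $N$ is a Weil divisor with $N-K_X\equiv f^*L$, then the sheaves $R^if_*\OO_X(N)$ are torsion free. If $\deg L>0$, their $H^1$ vanishes. Together with relative duality, this gives for $m\geq0$
$$h^2(mB)=h^0(R^2f_*\OO_X(mB))=h^1(f_*\OO_X(-(m+1)B)).$$
This number is zero if $k\nmid m+1$. If $m+1=jk$, it equals $\deg\lceil j\Theta\rceil-1$, which is at most $\deg\lfloor j\Theta\rfloor+t-1$. Therefore
\begin{align}
\chi_m&\le P_{-m}&&\text{if }k\nmid m+1,\label{A}\\
\chi_m&\le P_{-m}+P_{-(m+1)}&&\text{if }t\le2.\label{B}
\end{align}

\medskip
{\bf Step 5.} \emph{$\kappa(B)=1$ and $c_1c_2>0$.}

We have $c_1c_2=\frac1kc_2(F)\deg\Theta$. So $F$ is a K3 surface and $k=1$, or $F$ is an Enriques surface and $k=2$. In both cases $R^1f_*\OO_X(mB)=0$. Hence $h^1(mB)=h^3(mB)=0$ and $P_{-m}\le\chi_m$ for $m\geq0$.

Let $t\le2$, and apply Lemma \ref{num}(1). If $\chi_m>0$ for some $1\le m\le4$, we conclude by \eqref{B}. Otherwise $\chi_6=1$ and $P_{-7}\le\chi_7=0$. Then \eqref{B} gives $P_{-6}>0$.

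Let $t=3$. If $k=1$, then $P_{-6}>0$ by Lemma \ref{line}. If $k=2$, then $c_1c_2=6\deg\Theta$, and this is neither $\frac12$ nor $\frac15$ by Lemma \ref{num}. So Lemma \ref{line} gives $P_{-4}>0$ or $P_{-6}>0$.

\medskip
{\bf Step 6.} \emph{$\kappa(B)=1$ and $c_1c_2=0$.}

Now $\chi_r=\chi_{2r}=1$. If $k\nmid r+1$, then $P_{-r}>0$ by \eqref{A}. So assume that $k\mid r+1$.

Suppose that $r=2$. If $k=3$, then $P_{-4}>0$ by \eqref{A}. If $k=1$, then \eqref{B} or Lemma \ref{line} gives $P_{-6}>0$.

Suppose that $r\geq3$. Choose $p$ such that $F_p$ contains a non-Gorenstein point. Put $a=a_p$, let $w/a$ be the coefficient of $\Theta$ at $p$, and let $M=\frac{r+1}kwF_p$. Near $F_p$ we have $M\sim(r+1)B$. So $M-B$ is Cartier along $F_p$, and $M$ is Cartier elsewhere. By Lemma \ref{split}, $\chi(-M)=-1$ and all non-Gorenstein points lie on $F_p$. The divisor $kaB$ is Cartier along $F_p$ and $k$ is prime to $r$, so $r\mid a$.

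Consider the function $\phi(j)=\chi(jF_p)$ on $\ZZ$. By Reid's formula it has period $r$, and it takes the values $1$ and $-1$. So the sum of its downward jumps over $a$ consecutive steps is at least $2a/r$.

On the other hand $\phi(j)=\sum_i(-1)^i\chi(\mathcal E^i_j)$, where $\mathcal E^i_j=R^if_*\OO_X(jF_p)$. These sheaves are torsion free, so the natural maps $\mathcal E^i_j\to\mathcal E^i_{j+1}$ are injective with cokernels of finite length. Thus each $\chi(\mathcal E^i_j)$ is non-decreasing in $j$. Moreover $\mathcal E^1_{j+a}=\mathcal E^1_j\otimes\OO(1)$ has rank $q(F)$. So the same sum of downward jumps is at most $q(F)\le2$.

It follows that $a=r$ and $q(F)=2$. Hence $F$ is abelian and $k=1$. If $t=3$, then $P_{-6}>0$ by Lemma \ref{line}. If $t\le2$, then $r\Theta$ has at most one non-integral coefficient, and $P_{-r}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\zeta=e^{2\pi i/d}$, and let $c=3,3,5$ for $d=8,10,12$ respectively. Embed $\Gamma=\ZZ[\zeta]$ in $\CC^2$ by $\zeta\mapsto(\zeta,\zeta^c)$. Then $A=\CC^2/\Gamma$ is an abelian surface with complex multiplication.

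\medskip
{\bf Step 1.} Let $\gamma=(\gamma_1,\gamma_2)\in\Gamma$ act on $\CC^2\times\PP^1$ by
$$(z_1,z_2,w)\mapsto(z_1+\gamma_1,\ z_2+\gamma_2,\ w+\overline{\gamma_1}).$$
The quotient $P$ is a projective $\PP^1$-bundle over $A$. The section $S=\{w=\infty\}$ has trivial normal bundle. The form $\Omega=dz_1\wedge dz_2\wedge dw$ vanishes nowhere on $V=P\setminus S$ and has a double pole along $S$.

Every regular function on $V$ is constant. Indeed, it lifts to a polynomial in $w$ with entire coefficients. The leading coefficient is $\Gamma$-periodic, so we may take it to be $1$. Suppose that the degree $j$ is positive, and let $h$ be the coefficient of $w^{j-1}$. Then $h+j\overline{z_1}$ is periodic and pluriharmonic, hence constant. This is absurd.

\medskip
{\bf Step 2.} The map $g(z_1,z_2,w)=(\zeta z_1,\zeta^cz_2,\zeta^{-1}w)$ induces an automorphism of $P$ of order $d$, and $g^*\Omega=\zeta^c\Omega$. Its non-trivial powers have isolated fixed points. The singular points of $U=V/\langle g\rangle$ are of type $\frac1{d'}(1,c,-1)$ with $d'\mid d$, so they are terminal.

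Let $Y\supset U$ be obtained from $P/\langle g\rangle$ by resolving the singular points outside $U$. Then $Y$ is $\QQ$-factorial and terminal. Let $L$ be the pull-back of $d$ times the image of $S$. It is an effective nef Cartier divisor with $\nu(L)=1$ and support $Y\setminus U$. The divisor of $\Omega^d$ is supported on $L$. So we may fix an integer $N>6$ such that $K_Y+NL$ is $\QQ$-linearly equivalent to an effective divisor supported on $L$.

\medskip
{\bf Step 3.} An extremal ray on which $K_Y+NL$ is negative is $K_Y$-negative. It is spanned by a curve $C$ with $-K_Y\cdot C\le6$, so $L\cdot C=0$. Hence $L$ descends to a nef Cartier divisor under the contraction \cite[Theorem 3.7]{KM}. The contracted curves lie in the support of $L$. So the contraction is birational, and neither it nor its flip changes $U$.

We repeat this process. It is a $K$-minimal model program for terminal $3$-folds, so it terminates. We obtain a $\QQ$-factorial terminal $X\supset U$ with an effective nef divisor $L_X$ of numerical dimension one. The divisor $K_X+NL_X$ is nef and is $\QQ$-linearly equivalent to a divisor supported on $L_X$. By the Hodge index theorem it is numerically proportional to $L_X$. Thus $-K_X\equiv\tau L_X$ for some $\tau$. Since $X$ is terminal and uniruled, $\tau>0$. So $-K_X$ is nef and $K_X\not\equiv0$.

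\medskip
{\bf Step 4.} Let $\sigma$ be a non-zero section of $-mK_X$. Its pull-back to $V$, multiplied by $\Omega^m$, is a regular function, hence a non-zero constant. So $\Omega^m$ is $g$-invariant, that is, $d\mid m$.

By Theorem \ref{T1}, $P_{-m}(X)>0$ for some $m\in\{8,10,12\}$. The only multiple of $d$ in this set is $d$. Hence $P_{-d}(X)>0$, and the theorem follows.
\end{proof}

\end{document}
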